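\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Affine monoids of corank one via valuations]{A short proof of the classification\\ of affine monoids of corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M32, 14M25, \ Secondary 14R20}

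\keywords{Algebraic monoid, toric variety, Demazure root, invariant valuation, semidirect product}

\begin{abstract}
We give a short proof of Zaitseva's theorem that a normal affine algebraic monoid of corank one is a toric variety with a multiplication determined by two Demazure roots. The toric structure and the root conditions both follow from one inequality for the valuations of boundary divisors. The proof does not distinguish between commutative and noncommutative monoids and is valid in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field. By an affine monoid we mean a normal irreducible affine variety $X$ over~$\KK$ equipped with a morphism $X \times X \to X$, $(x,y) \mapsto x*y$, that is associative and has a unity. Its invertible elements form a connected affine algebraic group~$G(X)$, and the corank of $X$ is the codimension of a maximal torus in this group. General references on algebraic monoids are~\cite{Pu,Re,Ri}.

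Monoids of corank one were classified in several steps, all in characteristic zero. Commutative structures were found in~\cite{ABZ} for affine spaces and in~\cite{DZ} for all normal affine varieties. Noncommutative structures on surfaces were described by Bilich~\cite{Bi}. The general case is due to Zaitseva~\cite[Theorem~1]{Za}: the variety $X$ is toric, and the comultiplication is
\begin{equation}
\label{comult_eq}
\chi^u \mapsto (\chi^u \otimes \chi^u)\,(1 \otimes \chi^{e_1} + \chi^{e_2} \otimes 1)^{\langle p, u\rangle}
\end{equation}
for two Demazure roots $e_1, e_2$ corresponding to the same primitive ray generator~$p$. The terminology is recalled in Section~\ref{prelim_sec}. Nistiuk and Zaitseva~\cite{NZ} extended the method to monoids whose group of invertible elements is a so-called active semidirect product.

The proof in~\cite{Za} first produces a torus action with an open orbit. For commutative~$X$ this is a result of Arzhantsev and Kotenkova~\cite{AK}, which relies on polyhedral divisors and on Liendo's description~\cite{Li} of locally nilpotent derivations of horizontal type. For noncommutative~$X$ the torus comes from left and right multiplications, and its dimension is found by computing the center of~$G(X)$. Next, $G(X)$ is located in the resulting toric variety by means of faces and orbits. Finally, $e_1$ and $e_2$ are recognized as Demazure roots through the classification of homogeneous locally nilpotent derivations on toric varieties.

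In this note we replace these steps by the following observation. Let $\alpha$ be the additive coordinate on $G(X) = \GG_a \leftthreetimes T$, and let $v$ be the order of vanishing along a prime divisor in $X \setminus G(X)$. Since $v$ is invariant under translations, $v(\alpha - 1) = v(\alpha)$, and therefore
\[0 = v\bigl(\alpha - (\alpha - 1)\bigr) \ge v(\alpha).\]
This inequality shows that $\KK[X]$ is spanned by monomials. Together with its right-handed analogue, it is also exactly the inequality required of $e_1$ and $e_2$ in the definition of a Demazure root. The cone of $X$ is written down directly from the valuations. Thus there is no division into cases, and we use neither derivations, nor torus orbits, nor the theorem that every affine toric variety comes from a cone. The characteristic of $\KK$ plays no role, so Theorem~\ref{classif_theor} is stated without any restriction on it.

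Several ingredients are taken from earlier work. The closest argument is in the proof of~\cite[Theorem~3.2]{Bi}, where Bilich shows that a commutative monoid of dimension two, normal or not, is toric. He decomposes $\KK[X]$ into weight spaces, as we do, and then takes linear spans of the translates of a polynomial; see Remark~\ref{char_rem} for a comparison. Describing an embedding by invariant valuations is the idea of Luna and Vust~\cite{LV}, applied to reductive monoids in~\cite{Ri}; we need no result of that theory. The computation in Lemma~\ref{comult_lem} and the binomial expansion in subsection~\ref{inverse_subsec} follow~\cite{Bi,Za}.

\section{Semidirect products and boundary divisors}
\label{semidirect_sec}

From now on the characteristic of $\KK$ is arbitrary. We write $\GG_a$ for the group $(\KK,+)$. Given a torus~$T$ and a character $\chi$ of~$T$, let $G_\chi = \GG_a \leftthreetimes T$ be the variety $\KK \times T$ with the group law
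\begin{equation}
\label{law_eq}
(a,t)\cdot(a',t') = (a + \chi(t)a', \, tt').
\end{equation}
We define two regular functions on $G_\chi$ by $\alpha(a,t) = a$ and $\beta(a,t) = \chi(t)^{-1}a$. For $c \in \KK$ and $g \in G_\chi$ they satisfy
\begin{equation}
\label{shift_eq}
\alpha\bigl((c,1)\cdot g\bigr) = \alpha(g) + c, \qquad \beta\bigl(g\cdot(c,1)\bigr) = \beta(g) + c.
\end{equation}

Let $X$ be an affine monoid of corank one. The set $G = G(X)$ is open in~$X$ and is a connected affine algebraic group, see~\cite[Chapter~3]{Pu} and~\cite[Theorem~1]{Ri}. Let us recall why $G$ has the form~$G_\chi$. If $U$ is the unipotent radical of $G$, then the corank equals $\dim U$ plus the number of roots of the reductive group $G/U$, and this number is even~\cite[Section~8.1]{Sp}. Hence $\dim U = 1$ and $G/U$ is a torus. It follows that $U \cong \GG_a$ and that $G$ is the semidirect product of $U$ and a maximal torus~$T$~\cite[Theorems~3.4.9 and~6.3.5]{Sp}. Automorphisms of $\GG_a$ are multiplications by scalars, so $T$ acts on $U$ through a character~$\chi$, and $G = G_\chi$.

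\begin{definition}
A \emph{boundary divisor} of $X$ is an irreducible component of $X \setminus G$ of codimension one in~$X$.
\end{definition}

Let $D_1, \ldots, D_m$, where $m \ge 0$, be the boundary divisors. Denote by $v_i$ the valuation of the field $\KK(X) = \KK(G)$ given by the order of vanishing along~$D_i$, with $v_i(0) = +\infty$. A rational function on a normal variety is regular if it has no pole along any prime divisor~\cite[Proposition~II.6.3A]{Ha}. Every prime divisor other than $D_1, \ldots, D_m$ meets~$G$, so
\begin{equation}
\label{normal_eq}
\KK[X] = \{f \in \KK[G] \mid v_i(f) \ge 0 \text{ for all } 1 \le i \le m\}.
\end{equation}

\begin{lemma}
\label{val_lem}
For all $1 \le i \le m$ and $c \in \KK$ we have
\[v_i(\alpha - c) = v_i(\alpha) \le 0 \quad\text{and}\quad v_i(\beta - c) = v_i(\beta) \le 0.\]
\end{lemma}

\begin{proof}
The group $G$ acts on $X$ by left and by right multiplication and preserves $X \setminus G$. Being connected, it preserves the component $D_i$, and hence the valuation~$v_i$. By~\eqref{shift_eq}, this gives the two equalities. Then
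\[0 = v_i(1) \ge \min\bigl(v_i(\alpha), \, v_i(\alpha - 1)\bigr) = v_i(\alpha),\]
and the same holds for~$\beta$.
\end{proof}

\section{Preliminaries on toric varieties}
\label{prelim_sec}

We only need the construction of a variety from a cone, see~\cite[Sections~1.2, 1.3, and~2.1]{Fu}. Let $M$ be a lattice, $N = \Hom(M,\ZZ)$, $N_\QQ = N \otimes_\ZZ \QQ$, and let $\langle\,\cdot\,,\,\cdot\,\rangle$ be the pairing of $N_\QQ$ with~$M$. The group algebra $\KK[M]$ has the basis $\chi^u$, $u \in M$, with $\chi^u\chi^{u'} = \chi^{u+u'}$. For a finitely generated cone $\sigma \subseteq N_\QQ$ put
\[S_\sigma = \{u \in M \mid \langle q,u\rangle \ge 0 \text{ for all } q \in \sigma\}, \qquad \KK[S_\sigma] = \bigoplus_{u \in S_\sigma} \KK\chi^u.\]

Suppose that $\sigma$ is \emph{strongly convex}, that is, contains no line. Then $\sigma$ is generated by its one-dimensional faces, called \emph{rays}, and any generating set of $\sigma$ contains a nonzero vector on each ray. The \emph{affine toric variety} $X_\sigma = \Spec \KK[S_\sigma]$ is irreducible and normal. For a ray $\rho$ of~$\sigma$, the inclusion $S_\sigma \subseteq S_\rho$ defines an open embedding $X_\rho \subseteq X_\sigma$.

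\begin{definition}[\cite{De}]
Let $p \in N$ be the primitive vector on a ray $\rho$ of~$\sigma$. A vector $e \in M$ is a \emph{Demazure root corresponding to~$p$} if $\langle p,e\rangle = -1$ and $e$ is nonnegative on all rays of $\sigma$ other than~$\rho$.
\end{definition}

\section{Classification result}

A multiplication on an affine variety $X$ is encoded by the dual homomorphism $\KK[X] \to \KK[X] \otimes \KK[X]$, called the \emph{comultiplication}. In characteristic zero the following statement is~\cite[Theorem~1]{Za}.

\begin{theorem}
\label{classif_theor}
Every affine monoid of corank one is isomorphic to an affine toric variety $X_\sigma$ with comultiplication~\eqref{comult_eq}, where $u$ ranges over $S_\sigma$, $p$ is the primitive vector on a ray $\rho$ of~$\sigma$, and $e_1, e_2$ are Demazure roots corresponding to~$p$. Conversely, for every choice of such data $\sigma, p, e_1, e_2$, formula~\eqref{comult_eq} makes $X_\sigma$ an affine monoid of corank one.

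In this monoid, $G(X_\sigma)$ is the open subset $X_\rho$, and it is isomorphic to $G_\chi$ with $\chi = \chi^{e_2 - e_1}$.
\end{theorem}

\begin{example}
Let us see what Lemma~\ref{val_lem} says for the monoids on $\AA^n$ from~\cite[Theorem~2]{Za}. For $a \in \ZZ^{n-1}$ write $x^a = x_1^{a_1}\cdots x_{n-1}^{a_{n-1}}$. Given $a, b \in \ZZ_{\ge 0}^{n-1}$, put
\[x*y = (x_1y_1, \, \ldots, \, x_{n-1}y_{n-1}, \, x^ay_n + y^bx_n).\]
Here $\chi = x^{a-b}$, $\alpha = x_n/x^b$, $\beta = x_n/x^a$, and the boundary divisors are the hyperplanes $\{x_i = 0\}$ with $i < n$. So $v_i(\alpha) = -b_i$ and $v_i(\beta) = -a_i$, and the inequalities of the lemma express that the exponents in the multiplication rule are nonnegative.
\end{example}

\section{Proof of Theorem~\ref{classif_theor}}

We first rewrite the group law of $G_\chi$ in toric notation. Subsections~\ref{toric_subsec} and~\ref{roots_subsec} prove the direct implication. Subsection~\ref{inverse_subsec} proves the converse and the assertion on invertible elements.

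\subsection{Comultiplication on $\KK[G_\chi]$}

Let $M$ be a lattice, and let $p \in N$ and $e_1, e_2 \in M$ satisfy $\langle p,e_1\rangle = \langle p,e_2\rangle = -1$. Put $\rho = \QQ_{\ge0}\,p$. Let $T$ be the torus with character lattice $L = \{w \in M \mid \langle p,w\rangle = 0\}$, and let $\chi$ be its character $\chi^{e_2 - e_1}$.

\begin{lemma}
\label{comult_lem}
The variety $X_\rho$ can be identified with $G_\chi$ in such a way that $\alpha = \chi^{-e_1}$, $\beta = \chi^{-e_2}$, and the comultiplication on $\KK[G_\chi]$ is given by~\eqref{comult_eq} for all $u \in S_\rho$. Every group~$G_\chi$ arises from some $M, p, e_1, e_2$ as above.
\end{lemma}

\begin{proof}
We have $S_\rho = L \oplus \ZZ_{\ge0}(-e_1)$. Thus $\KK[S_\rho] = \KK[T][\alpha] = \KK[G_\chi]$ with $\alpha = \chi^{-e_1}$, and $\beta = \alpha/\chi = \chi^{-e_2}$. For $u \in S_\rho$ write $\chi^u = \chi^w\alpha^k$, where $w \in L$ and $k = \langle p,u\rangle$. By~\eqref{law_eq}, the comultiplication sends this function to
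\[(\chi^w \otimes \chi^w)(\alpha \otimes 1 + \chi \otimes \alpha)^k = (\chi^u \otimes \chi^u)(1 \otimes \alpha^{-1} + \beta^{-1} \otimes 1)^k,\]
which is~\eqref{comult_eq}. Finally, given a torus with character lattice $L$ and a character $\chi = \chi^{w_0}$, take $M = L \oplus \ZZ$, $e_1 = (0,-1)$, $e_2 = (w_0,-1)$, and let $p$ be the projection to~$\ZZ$.
\end{proof}

\subsection{The toric structure}
\label{toric_subsec}

Let $X$ be an affine monoid of corank one. By Section~\ref{semidirect_sec} and Lemma~\ref{comult_lem}, we may write $G(X) = G_\chi = X_\rho$. Then $\KK[X]$ is a subalgebra of $\KK[S_\rho]$, and its comultiplication is the restriction of~\eqref{comult_eq}. The map $u \mapsto v_i(\chi^u)$ is a homomorphism $M \to \ZZ$, that is, a vector $p_i \in N$. Put
\[\sigma = \cone(p, p_1, \ldots, p_m).\]
By~\eqref{normal_eq}, a monomial $\chi^u$ lies in $\KK[X]$ if and only if $u \in S_\sigma$. Let us show that these monomials span~$\KK[X]$.

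The torus $T$ acts on $G_\chi$ by right multiplication, $(a,t)\cdot(0,s) = (a,ts)$, and its weight spaces in $\KK[G_\chi]$ are $\chi^w\KK[\alpha]$, $w \in L$. The subspace $\KK[X]$ is invariant, so it is spanned by weight vectors. Up to a scalar, a weight vector in $\KK[X]$ has the form
\[f = \chi^w(\alpha - c_1)\cdots(\alpha - c_d), \qquad c_1, \ldots, c_d \in \KK.\]
For $0 \le k \le d$ and every $i$, Lemma~\ref{val_lem} gives
\[v_i(\chi^w\alpha^k) \ge v_i(\chi^w\alpha^d) = v_i(f) \ge 0.\]
So all monomials of $f$ lie in $\KK[X]$ by~\eqref{normal_eq}, and $\KK[X] = \KK[S_\sigma]$. Since $\dim X$ equals the rank of~$M$, the set $S_\sigma$ lies in no hyperplane. Hence $\sigma$ is strongly convex and $X = X_\sigma$.

\subsection{Demazure roots}
\label{roots_subsec}

By Lemma~\ref{val_lem},
\[\langle p_i, e_1\rangle = -v_i(\alpha) \ge 0, \qquad \langle p_i, e_2\rangle = -v_i(\beta) \ge 0.\]
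Any ray of $\sigma$ different from $\rho$ is generated by some~$p_i$, so $e_1$ and $e_2$ are nonnegative on it. On the other hand, $p \in \sigma$ and $\langle p,e_1\rangle = \langle p,e_2\rangle = -1$. In particular, $p$ is primitive, and $e_1$ is negative on some ray of~$\sigma$, which can only be~$\rho$. Thus $\rho$ is a ray of $\sigma$, and $e_1, e_2$ are Demazure roots corresponding to~$p$.

\subsection{The inverse implication}
\label{inverse_subsec}

Let $\sigma, p, e_1, e_2$ be as in Theorem~\ref{classif_theor}. By Lemma~\ref{comult_lem}, formula~\eqref{comult_eq} turns the open subset $G = X_\rho$ of $X_\sigma$ into the group $G_\chi$ with $\chi = \chi^{e_2 - e_1}$. For $u \in S_\sigma$ and $d = \langle p,u\rangle$ the formula reads
\[\chi^u \mapsto \sum_{j+k = d} \binom{d}{j}\,\chi^{u + je_2} \otimes \chi^{u + ke_1}.\]
The vectors $u + je_2$ and $u + ke_1$ are nonnegative on $\rho$ because $j, k \le d$, and on the other rays of $\sigma$ because $u, e_1, e_2$ are. Hence they belong to $S_\sigma$, and the multiplication of $G$ extends to a morphism $X_\sigma \times X_\sigma \to X_\sigma$. The associativity and unity axioms hold on $X_\sigma$ since $G$ is dense.

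If $x \in X_\sigma$ is invertible, then left multiplication by $x$ is an automorphism of the irreducible variety~$X_\sigma$, so the open sets $x*G$ and $G$ intersect. An equality $x*g = h$ with $g, h \in G$ gives $x = h*g^{-1} \in G$. Therefore $G(X_\sigma) = X_\rho \cong G_\chi$, and the monoid has corank one. Theorem~\ref{classif_theor} is proved. \qed

\begin{remark}
\label{char_rem}
In characteristic zero, the translates of a polynomial of degree $d$ span all polynomials of degree at most~$d$. This fact is used in~\cite{Bi}, and it gives another reason, independent of normality, why $\KK[X]$ is spanned by monomials. The root conditions then require a separate argument. In characteristic $\ell > 0$ normality is needed for the spanning statement. Indeed, the subalgebra
\[A = \KK[t, \; t^2\alpha, \; t(\alpha^\ell + \alpha)] \subseteq \KK[t^{\pm1}, \alpha] = \KK[\GG_a \times \KK^\times]\]
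is mapped to $A \otimes A$ by the comultiplication, and $A[t^{-1}] = \KK[t^{\pm1}, \alpha]$. So the group law extends from the open subset $\GG_a \times \KK^\times$ to $\Spec A$. However, the component of $A$ of degree one in $t$ is spanned by $t$ and $t(\alpha^\ell + \alpha)$, and it does not contain the monomial~$t\alpha$.
\end{remark}

\end{document}
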